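# The Exact Cost of Rank Uncertainty in Inference for Impulse Responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impulse response intervals that weight cointegration ranks by their plausibility (WIMP intervals) are known to be valid pointwise. We determine how short an interval can be if it is valid uniformly over all non-explosive VARs. For every rank and every sequence of horizons $h$ we derive an asymptotic lower bound on length, including its constant. We then construct a WIMP interval that is uniformly valid and attains the bound. With $m\ge1$ common trends the bound is generically of order $T^{-1/2}+(h/T)(1+h/T)^{m-2}$, and not knowing the rank is free if and only if $h=o(\sqrt T)$. When $h/\sqrt T\to\infty$, any interval that matches the known-rank length has asymptotic size zero.

## 1 Introduction

A vector autoregression (VAR) with a root at one cannot be reliably distinguished from one with a root at $1-1/T$, yet the two have different impulse responses at long horizons. Imposing the correct cointegration rank makes these responses consistently estimable (Phillips, 1998), while imposing a nearly correct rank invalidates inference (Elliott, 1998). Lieb and Smeekes (2017) therefore propose Weighted Inference by Model Plausibility (WIMP), which combines one interval for each rank. Their Theorem 1 gives asymptotic coverage for a fixed response at each fixed parameter value. It assumes that the weights favour the true rank and that the interval for that rank is valid. It says nothing about length, and their Remark 3 leaves open uniform validity with several roots near unity.

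Uniform results exist for other methods. Mikusheva (2012) covers all horizons with one root near unity, and Inoue and Kilian (2020) treat fixed horizons in univariate models. Montiel Olea and Plagborg-Møller (2021) allow several such roots under a diagonal factorization of the lag polynomial, for $h=o(T)$. Their lag-augmented local projection intervals have length of order $\sqrt{h/T}$ at a unit root. Guo, Wang and Xu (2026) shorten these intervals by overidentification. Holberg and Ditlevsen (2023) obtain confidence regions for VAR(1) coefficients under restrictions on the Jordan form. We know of no efficiency bound for uniformly valid impulse response intervals, even with one root.

In this paper we find that bound and attain it. We construct rank-specific intervals for which WIMP is valid uniformly over all non-explosive VARs and all horizons, whatever the weights. With the weights of Lieb and Smeekes, its length attains a local asymptotic minimax bound at every rank and horizon. The bound is the value of a prediction problem for an Ornstein–Uhlenbeck process, and it shows exactly when rank uncertainty is costly.

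Several ideas are borrowed. The mixture of normal and local-to-unity terms, and the special role of horizons near $\sqrt T$, go back to Mikusheva (2012). Pesavento and Rossi (2006) use local-to-unity approximations of responses, and Duffy and Simons (2023) use the spectral decomposition that we use. Minimizing expected length follows Pratt (1961) and Müller and Norets (2016). Solving a limit problem and evaluating the solution at sample analogues follows Müller (2011) and Elliott, Müller and Watson (2015). The coupling and discretization arguments are in the tradition of Le Cam (1986), and the preliminary confidence set is used as in Berger and Boos (1994).

Section 2 presents the model and the limit problem, Section 3 the results, and Section 4 their limitations. Appendices A and B contain the algorithms and proofs.

## 2 Impulse Responses Near a Cointegrated VAR

### 2.1 The Model

We observe the $K$-dimensional process

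$$y_t=\sum_{j=1}^pA_jy_{t-j}+u_t=\theta x_{t-1}+u_t,\qquad t=1,\dots,T,\tag{1}$$

where $\theta=(A_1,\dots,A_p)$, $x_t=(y_t',\dots,y_{t-p+1}')'$ and $x_0=0$. Both $K$ and $p$ are fixed. In companion form $x_t=Fx_{t-1}+Eu_t$, with $E=(I_K,0,\dots,0)'$. Matrix norms are Frobenius norms.

Let $\Theta$ be the set of all $\theta$ for which $F$ has spectral radius at most one. Let $\Theta^{(r)}\subset\Theta$ be the models of cointegration rank $r$: here $F$ has a semisimple eigenvalue one of multiplicity $m=K-r$, and all other eigenvalues have modulus below one. Let $\Theta_N^{(r)}$ be the compact subset on which $\|\theta\|\le N$ and these moduli are at most $1-1/N$.

**Assumption 1.** The $u_t$ are i.i.d. with law $Q\in\mathcal Q_N$ for some integer $N$. The class $\mathcal Q_N$ consists of the laws with mean zero, covariance $\Sigma\succeq I/N$ and $\mathbb E\|u_t\|^{4+1/N}\le N$.

The object of interest is $\zeta_h=a'E'F^hE\,b(\Sigma)$, where $a$ is a known vector and $b$ is a known smooth function. This includes forecast error responses and recursively identified structural responses.

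Intervals are closed and, like bootstrap intervals, may use simulated random numbers. Fix $\gamma\in(0,1)$. An interval $C=C_{T,h}$ is *uniformly valid* if, for every $N$,

$$\liminf_{T\to\infty}\ \inf_{\theta\in\Theta,\ Q\in\mathcal Q_N,\ h\ge0}\mathbb P(\zeta_h\in C)\ge1-\gamma.\tag{2}$$

### 2.2 Inference Conditional on a Known Rank

Near $\Theta^{(r)}$ the $m$ eigenvalues close to one are separated from the others, so

$$F=RJL+R_*J_*L_*,\qquad \begin{pmatrix}L\\L_*\end{pmatrix}=(R,R_*)^{-1},\qquad LE\Sigma E'L'=I_m.\tag{3}$$

Here $J_*$ is stable, and $J=I_m$ on $\Theta^{(r)}$. The normalization is possible because $(E,FE,\dots,F^{p-1}E)$ is invertible, which forces $LE$ to have full row rank on $\Theta^{(r)}$. It determines $L$ up to an orthogonal transformation. Locally, all matrices in (3) can be chosen smooth in $(\theta,\Sigma)$.

Put $\lambda=h/T$, $c=T\log J$, $f=R'Ea$ and $g=LEb(\Sigma)$. Then, exactly,

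$$\zeta_h=\zeta_h^\circ+f'(e^{\lambda c}-I)g,\qquad \zeta_h^\circ=f'g+a'E'R_*J_*^hL_*E\,b(\Sigma).\tag{4}$$

Since $J_*$ is stable, the first two derivatives of $\zeta_h^\circ$ are locally bounded uniformly in $h$. Let $\nabla$ be its gradient in $\theta$, and $\Xi$ its symmetric gradient in $\Sigma$.

Write $w_t=Lx_t$, $v_t=L_*x_t$ and $\varepsilon_t=LEu_t$. The stationary covariance $\Omega_*$ of $v_t$ is positive definite, by the same invertibility. Define $\Omega=L_*'\Omega_*^{-1}L_*$, $q(u)=\operatorname{tr}[\Xi(uu'-\Sigma)]$ and

$$\kappa=\mathbb E[q(u_t)\varepsilon_t],\qquad \sigma^2=\operatorname{tr}(\nabla'\Sigma\nabla\Omega)+\mathbb E\,q(u_t)^2-\|\kappa\|^2,\qquad \eta=(\sigma,\kappa,f,g).$$

For Gaussian errors, or constant $b$, we have $\kappa=0$. If the rank is known then $\zeta_h=\zeta_h^\circ$. When $\kappa=0$, the delta method then gives an interval of length

$$\Lambda^\circ=2z\sigma/\sqrt T,\qquad z=\Phi^{-1}(1-\gamma/2).$$

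### 2.3 Effects of Roots Near Unity

If the rank is unknown, all we know about $c$ is that it lies in the set $\mathcal C$ of real $m\times m$ matrices whose eigenvalues have nonpositive real parts. Under $P_c$, let $dX=cX\,dt+dW$ on $[0,1]$ with $X(0)=0$, where $W$ is a standard $m$-dimensional Brownian motion. By Girsanov's theorem,

$$\ell_c=\frac{dP_c}{dP_0}=\exp\{\operatorname{tr}(c'S)-\tfrac12\operatorname{tr}(cHc')\},\qquad S=\int dX\,X',\quad H=\int XX'dt.$$

Let $\xi\sim\mathcal N(0,1)$ be independent of $X$. By (4), the analogue of $\zeta_h$ minus the estimate of $\zeta^\circ_h$ is

$$\tau_c(\eta)=f'(e^{\lambda c}-I)g-T^{-1/2}\{\sigma\xi+\kappa'W(1)\},\qquad W(1)=X(1)-c\int X\,dt.$$

A *rule* is a randomized interval $D$ that depends on $X$ but not on $\xi$. It is *valid* if $P_c(\tau_c\in D)\ge1-\gamma$ for all $c\in\mathcal C$.

For each $m$, fix a probability measure $\pi$ on $\mathcal C$ that has compact support and is invariant under $c\mapsto OcO'$ for orthogonal $O$. It specifies where intervals should be short. The leading case is the point mass at zero, which represents an exact rank. With $P_\pi=\int P_c\,\pi(dc)$, define

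$$\Lambda(\eta)=\inf\{E_\pi|D|:D\text{ valid}\},\qquad \rho=T^{-1/2}+\varphi,\qquad \varphi=\lambda(1+\lambda)^{m-2}.\tag{5}$$

For $m=0$ there is no $X$, and we set $\varphi=0$. The value $\Lambda$ does not depend on the choice of $L$.

To measure length in the VAR, define for $\theta\in\Theta^{(r)}$

$$\theta[c]=\theta+\Sigma E'L'(e^{c/T}-I)L.$$

Its companion matrix $F[c]$ satisfies $LF[c]=e^{c/T}L$ and agrees with $F$ on $\ker L$. Thus $\theta[c]\in\Theta$ for $c\in\mathcal C$, and its local parameter is exactly $c$. As usual in local minimax theory, we truncate the loss:

$$\mathcal L_n(C;\theta,Q)=\int\mathbb E_{\theta[c],Q}\min\{|C|,n\rho\}\,\pi(dc).$$

## 3 Inference Accounting for Rank Uncertainty

### 3.1 The WIMP Interval

Take intervals $C_r=[\underline C_r,\overline C_r]$ and nonnegative data-dependent weights $\omega_r$, $r=0,\dots,K$, that sum to one. Let $\hat r$ maximize $\omega_r$. The WIMP interval $C^W$ of Lieb and Smeekes has endpoints

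$$\underline C_{\hat r}-\max_r\frac{\omega_r}{\omega_{\hat r}}(\underline C_{\hat r}-\underline C_r)^+,\qquad \overline C_{\hat r}+\max_r\frac{\omega_r}{\omega_{\hat r}}(\overline C_r-\overline C_{\hat r})^+.$$

We set $C^W=\mathbb R$ if some input is unbounded. Their *trace weights* are $\omega_r=G_r-G_{r-1}$, with $G_{-1}=0$, $G_K=1$ and otherwise $G_r=\exp(-\nu_1T^{-\nu_2}\mathcal J_r)$. Here $\mathcal J_r$ is the trace statistic for rank $r$ in (1), $\nu_1>0$ and $0<\nu_2<1$.

We keep this formula and change the inputs. If the data look like a rank-$r$ model, $C_r$ applies a nearly optimal rule for (5). Otherwise it equals a conservative backup interval $B$. Appendix A gives the construction, which depends on an accuracy parameter $N$.

### 3.2 Asymptotic Properties

**Theorem 1.** *There is a sequence $N_T\to\infty$ such that the intervals of Algorithm A.2, run with accuracy $N_T$, have the following properties.*

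*(i) For every $N$,*

$$\liminf_{T\to\infty}\ \inf_{\theta\in\Theta,\ Q\in\mathcal Q_N,\ h\ge0}\mathbb P\Big(\zeta_h\in\bigcap_{r=0}^KC_r\Big)\ge1-\gamma.$$

*Hence $C^W$ is uniformly valid for every choice of weights.*

*(ii) With trace weights, for every $r$, $N$ and $n$,*

$$\limsup_{T\to\infty}\ \sup_{\theta\in\Theta_N^{(r)},\ Q\in\mathcal Q_N,\ h\ge0}\frac{\mathcal L_n(C^W;\theta,Q)-\Lambda(\eta)}{\rho}\le0.$$

Part (i) needs neither hypothesis of the theorem of Lieb and Smeekes. It allows any number of roots on or near the unit circle, at any frequency and with any Jordan structure. The length in part (ii) cannot be improved.

**Theorem 2.** *Let $C$ be any interval that satisfies (2) for Gaussian errors. Fix $\theta_0\in\Theta^{(r)}$ and $\Sigma_0\succ0$, and let $\Lambda_0$ be the value (5) at $(\theta_0,\mathcal N(0,\Sigma_0))$. For every $\epsilon>0$ there is an $n$ such that, for every sequence $h_T$,*

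$$\liminf_{T\to\infty}\frac{\sup\mathcal L_n(C;\theta,\mathcal N(0,\Sigma))-\Lambda_0}{\rho}\ge-\epsilon.$$

*The supremum is over $\theta\in\Theta^{(r)}$ and $\Sigma$ with $\|\theta-\theta_0\|+\|\Sigma-\Sigma_0\|\le n/\sqrt T$.*

By Theorem 1 and the continuity of $\Lambda$ (Lemma 2), the same supremum for $C^W$ is at most $\Lambda_0+o(\rho)$. A single interval therefore attains the bound at all ranks, parameter values and horizons.

### 3.3 The Cost of Rank Uncertainty

We now compare $\Lambda$ with the known-rank length. The condition $f\ne0$ below says that $a'y_t$ is integrated, and $g\ne0$ says that the shock has a permanent effect on the system.

**Theorem 3.** *Fix $\theta\in\Theta^{(r)}$ with $r<K$ and Gaussian errors. Suppose $f\ne0$ and $g\ne0$, let $\pi$ be the point mass at zero, and let $h=h_T$.*

*(i) If $\liminf\sigma>0$, then $\Lambda\asymp\rho$. Moreover, $\Lambda/\Lambda^\circ\to1$ if and only if $h=o(\sqrt T)$.*

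*(ii) If $m=1$ and $h/T\to\infty$, then $\Lambda\to(1-\gamma)|fg|$, where $fg$ is the long-run response.*

*(iii) If $h/\sqrt T\to\infty$ and an interval has length $o_p(\rho)$ at $\theta$, then the infimum of its coverage over the stationary models $\Theta^{(K)}$ tends to zero.*

For $\sqrt T\ll h\lesssim T$, rank uncertainty thus multiplies length by a factor of order $h/\sqrt T$. Beyond $h=T$, the optimal length stays bounded with one common trend and grows like $(h/T)^{m-1}$ with several. For $1\ll h\ll T$, it is of smaller order than the lag-augmented length $\sqrt{h/T}$.

**Remark 1.** Conventional inputs do not suffice. Take $h=T$ and $\theta$ as in Theorem 3. Suppose the inputs have $O_p(1)$ endpoints and the one for the true rank shrinks to a point. With trace weights, WIMP then has length $o_p(1)$, so its asymptotic size is zero by part (iii). Delta-method inputs in the AR(1) model are an example.

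**Remark 2.** Theorems 1 and 2 need no nondegeneracy condition. However, $\Lambda$ can be $o(\rho)$ at degenerate points, for example at long horizons in a stationary model. There the theorems determine the optimal length only up to $o(\rho)$.

## 4 Discussion

Weighting ranks by plausibility is compatible with both uniform validity and exact efficiency. It cannot deliver the known-rank length once the horizon reaches order $\sqrt T$, and no other method can.

Our construction is an existence result. The nearly optimal rules must be found numerically, $N_T$ is not explicit, and $\Lambda$ has a closed form only in special cases. The lower bound concerns Gaussian errors, and other error laws may permit shorter intervals. Outside $O(1/T)$ neighbourhoods of the models $\Theta_N^{(r)}$, we prove validity but not optimality. Deterministic terms, conditional heteroskedasticity and simultaneous bands are not treated.

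## Appendix A: Algorithms

Write $Y=(S,H,X(1),\int X\,dt)$, which takes values in the open set where $H\succ0$.

**Algorithm A.1 (Tuning for accuracy $N$ and rank $r$).**

1. Choose $N'$ such that $\|\Omega\|,\|\eta\|\le N'-2$ on $\Theta_N^{(r)}\times\mathcal Q_N$, for all $h$.
2. Choose a compact set $\mathcal K_0$ with $P_\pi(Y\in\mathcal K_0)\ge1-1/N$, and a compact neighbourhood $\mathcal K_1$ of it within $\{H\succ0\}$. Choose $M$ such that $\pi$ is supported on $\|c\|\le M$, and $\ell_c\le\gamma$ on $\mathcal K_1$ whenever $\|c\|>M$. This is possible because $H^{-1}$ is bounded on $\mathcal K_1$.
3. Cover $\mathcal K_0$ by finitely many disjoint cells in $\mathcal K_1$ with $P_0$-null boundaries. Make them so small that $\ell_c$ and $\kappa'(X(1)-c\int X\,dt)$ vary by at most $1/N$ on each cell, for $\|c\|\le M+1$ and $\|\kappa\|\le N'$. Discard the null cells and call the union of the others $\mathcal K$.
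4. Choose a cubic grid for $\eta$ that is fine enough for the following. If $\|\eta\|\le N'-1$ and $\tilde\eta$ lies in the same or an adjacent cube, then $\|\eta-\tilde\eta\|\le1$ and
$$|\Lambda(\eta)-\Lambda(\tilde\eta)|\le\rho/N,\qquad P_c\big(|\tau_c(\eta)-\tau_c(\tilde\eta)|>\rho/N\big)\le1/N,$$
for all $T$, $h$ and $c\in\mathcal C$ with $\|c\|\le M+1$. This is possible by (6) and Lemma 2 below.
5. For each $T$, $h$ and grid point $\tilde\eta$, choose a valid rule $D_{\tilde\eta}$ with $E_\pi|D_{\tilde\eta}|\le\Lambda(\tilde\eta)+\rho/N$.

**Algorithm A.2 (The intervals $C_r$).**

1. Let $V=\sum_{t=1}^Tx_{t-1}x_{t-1}'$ and $k_T=\{\log T+\log\det(I+V)\}^3$. If $V\not\succeq I$, set $B$ and all $C_r$ equal to $\mathbb R$. Otherwise compute the least squares estimate $\hat\theta$, its residuals $\hat u_t$, and $\hat\Sigma=T^{-1}\sum\hat u_t\hat u_t'$. Let $\mathcal E$ consist of the $(\tilde\theta,\tilde\Sigma)$ with $\tilde\theta\in\Theta$, $\tilde\Sigma\succ0$ and
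$$\operatorname{tr}[(\hat\theta-\tilde\theta)V(\hat\theta-\tilde\theta)']\le k_T,\qquad \|\hat\Sigma-\tilde\Sigma\|\le2k_T/\sqrt T.$$
Let $B$ be the smallest closed interval containing $\zeta_h(\mathcal E)$, or a point if $\mathcal E$ is empty.
2. For each $r$, check that
$$\operatorname{dist}(\hat\theta,\Theta_N^{(r)})\le T^{-1/4},\qquad T\|V^{-1}\|\le N',\qquad \operatorname{tr}V\le T^3,\qquad \hat\Sigma\succ0.$$
If so, and $T$ is large enough for (3) to be defined, evaluate (3) at $(\hat\theta,\hat\Sigma)$. Draw $\hat L$ from its possible versions according to Haar measure. Compute $\hat\zeta_h^\circ$ and $\hat\eta$ by plug-in, using residual moments and truncating $\hat\sigma^2$ at zero.
3. With $\hat w_t=\hat Lx_t$, let
$$\hat Y=\Big(T^{-1}\sum\Delta\hat w_t\hat w_{t-1}',\ T^{-2}\sum\hat w_{t-1}\hat w_{t-1}',\ T^{-1/2}\hat w_T,\ T^{-3/2}\sum\hat w_{t-1}\Big).$$
Let $\mathcal G_r$ be the event that step 2 succeeds and $\hat Y\in\mathcal K$. Off $\mathcal G_r$, set $C_r=B$.
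4. On $\mathcal G_r$, round each coordinate of $\hat\eta$ independently up or down to the grid, preserving its mean. Call the result $\tilde\eta$. Draw $X^*$ from $P_0$, conditionally on its $Y$ lying in the cell of $\hat Y$. Set
$$C_r=B\cap\big(\hat\zeta_h^\circ+D_{\tilde\eta}(X^*)+[-3\rho/N,3\rho/N]\big),$$
or a point of $B$ if this is empty.

## Appendix B: Proofs

### B.1 The Limit Problem

**Lemma 1.** *For $c\in\mathcal C$ we have $\|e^{\lambda c}-I\|\le\mathrm{const}\cdot(1+\|c\|)^m\varphi$, with a constant depending only on $m$.*

*Proof.* Let $\Delta$ be the strictly triangular part of a Schur form of $c$. Van Loan (1977) shows that the operator norm of $e^{tc}$ is at most $\sum_{k<m}(t\|\Delta\|)^k/k!$ for $t\ge0$. Hence $\|e^{tc}\|\le\mathrm{const}\cdot(1+t\|c\|)^{m-1}$. For $\lambda\ge1$ this suffices, since $\varphi\ge\lambda^{m-1}/2$. For $\lambda\le1$, use $e^{\lambda c}-I=c\int_0^\lambda e^{tc}dt$ and $\varphi\ge\lambda/2$. ∎

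Consequently, for bounded $c\in\mathcal C$ and bounded $\eta,\tilde\eta$,

$$|\tau_c(\eta)-\tau_c(\tilde\eta)|\le\mathrm{const}\cdot\|\eta-\tilde\eta\|\,\rho\,(1+|\xi|+\|W(1)\|).\tag{6}$$

**Lemma 2.** *The following hold uniformly over $T$, $h$ and $\eta$ in a bounded set.*

*(i) $\Lambda\le\mathrm{const}\cdot\rho$.*

*(ii) Given $\epsilon>0$, all sufficiently large $M$ have this property: if $P_c(\tau_c\in D)\ge1-\gamma-1/M$ for all $c\in\mathcal C$ with $\|c\|\le M$, then $E_\pi\min\{|D|,M\rho\}\ge\Lambda-\epsilon\rho$.*

*(iii) $\Lambda/\rho$ is uniformly equicontinuous in $\eta$.*

*Proof.* For $\delta\in(0,1)$ let $\chi_\delta=\sup\{\|c\|:\ell_c\ge\delta/2\}$. Then

$$P_c(\|c\|>\chi_\delta)\le E_0[\ell_c1\{\ell_c<\delta/2\}]\le\delta/2,\qquad \chi_\delta\le\frac{2\|S\|}{\lambda_{\min}(H)}+\Big(\frac{2\log(2/\delta)}{\lambda_{\min}(H)}\Big)^{1/2}.$$

Under $P_0$, the Karhunen–Loève expansion shows that $H$ dominates a positive multiple of a Wishart matrix with arbitrarily many degrees of freedom. So $\chi_\delta$ has all moments under $P_0$. By Hölder's inequality it also has all moments under $P_\pi$, because

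$$E_0\ell_c^k=E_{kc}\exp\{\tfrac12k(k-1)\operatorname{tr}(cHc')\}$$

is bounded on the support of $\pi$ for some $k>1$.

Let $D_\delta$ be the interval centred at zero with radius $A_\delta(1+\chi_\delta)^m\rho$. Under $P_c$, the variable $\sigma\xi+\kappa'W(1)$ is centred normal with bounded variance. By Lemma 1, we can choose the constant $A_\delta$ such that

$$P_c(\|c\|\le\chi_\delta,\ \tau_c\in D_\delta)\ge1-\delta\quad\text{for all }c\in\mathcal C.$$

Taking $\delta=\gamma$ proves (i).

For (ii), let $\delta<\gamma/4$ and $M\ge1/\delta$. Put $D'=D\cap D_\delta$ if $\chi_\delta\le M$, and $D'=D_\delta$ otherwise. If $\|c\|\le M$, then $D'$ covers with probability at least $1-\gamma-2\delta$. If $\|c\|>M$, then $D'=D_\delta$ on the event displayed above, so the same bound holds. Replacing $D'$ by $D_{\gamma/2}$ with probability $4\delta/\gamma$ gives a valid rule. Therefore

$$\Lambda\le E_\pi\min\{|D|,M\rho\}+E_\pi\big[|D_\delta|\,1\{\chi_\delta>M\text{ or }|D_\delta|>M\rho\}\big]+\frac{4\delta}{\gamma}E_\pi|D_{\gamma/2}|.$$

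The law of $|D_\delta|/\rho$ does not depend on $T$, $h$ or $\eta$. Choose $\delta$ small and then $M$ large.

For (iii), widen a rule that is valid for $\tilde\eta$ by $\epsilon\rho$ on each side. By (6), it meets the hypothesis of (ii) for $\eta$ once $\|\eta-\tilde\eta\|$ is small. Hence $\Lambda(\eta)\le\Lambda(\tilde\eta)+3\epsilon\rho$. ∎

### B.2 Least Squares

**Lemma 3.** *Uniformly over $\Theta\times\mathcal Q_N$, we have $\mathbb P(V\succeq I,\ (\theta,\Sigma)\notin\mathcal E)\to0$. Hence $\mathbb P(\zeta_h\in B)\to1$, uniformly also in $h$.*

*Proof.* We use the log-determinant argument of Lai and Wei (1982). Put

$$V_t=I+\sum_{s\le t}x_{s-1}x_{s-1}',\qquad U_t=\sum_{s\le t}u_sx_{s-1}',\qquad Z_t=\operatorname{tr}(U_tV_t^{-1}U_t').$$

The matrix $V_t$ is predictable and increasing, and $x_{t-1}'V_t^{-1}x_{t-1}=1-\det V_{t-1}/\det V_t$. Thus

$$\mathbb E_{t-1}Z_t\le Z_{t-1}+\operatorname{tr}\Sigma\,(\log\det V_t-\log\det V_{t-1}).$$

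Stopping just before $\log\det V_t$ exceeds $y$ gives $\mathbb P(Z_T>x,\ \log\det V_T\le y)\le y\operatorname{tr}\Sigma/x$. Sum this bound over the events $2^j\log T\le k_T^{1/3}<2^{j+1}\log T$, $j\ge0$. This yields $\mathbb P(2Z_T>k_T)=O(\log^{-2}T)$.

If $V\succeq I$, then $\operatorname{tr}[(\hat\theta-\theta)V(\hat\theta-\theta)']\le2Z_T$. The condition on $\Sigma$ follows from Chebyshev's inequality and

$$\hat\Sigma=T^{-1}\sum u_tu_t'-T^{-1}(\hat\theta-\theta)V(\hat\theta-\theta)'.\qquad∎$$

Let $\mathbf V$ be the Gram matrix of the vectors $\psi_t=(w_{t-1}'/T,\ v_{t-1}'/\sqrt T)'$, $t\le T$.

**Lemma 4.** *Let $\theta_T\to\theta_0\in\Theta^{(r)}$, $Q_T\in\mathcal Q_N$ and $\Sigma_T\to\Sigma_0$, and let $h_T$ be arbitrary. Use one smooth local version of (3) for both parameters and estimates. Suppose $c_T\to c$ and $\eta_T\to\eta$. Then*

$$\mathbf V\Rightarrow\operatorname{diag}(H,\Omega_*),\quad TV^{-1}\to_p\Omega,\quad \operatorname{tr}[(\hat\theta-\theta_T)V(\hat\theta-\theta_T)']=O_p(1),\quad \hat\eta\to_p\eta.$$

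*Moreover $(\hat Y,\sqrt T(\hat\zeta_h^\circ-\zeta_h^\circ))\Rightarrow(Y,\sigma\xi+\kappa'W(1))$. The limits are under $P_c$.*

*Proof.* We have $w_t=e^{c_T/T}w_{t-1}+\varepsilon_t$ and $v_t=J_*v_{t-1}+L_*Eu_t$. So $\mathbb E\|w_t\|^2=O(T)$ and $\mathbb E\|v_t\|^4=O(1)$. Sum the recursions for $v_t$, $v_tv_t'$ and $v_tw_t'$, and solve the resulting linear equations using the stability of $J_*$. This gives

$$\sum v_{t-1}=O_p(\sqrt T),\qquad T^{-1}\sum v_{t-1}v_{t-1}'\to_p\Omega_*,\qquad \sum v_{t-1}w_{t-1}'=O_p(T).\tag{7}$$

Consider the martingale differences $\varepsilon_t$ and $s_t=u_t'\nabla\Omega x_{t-1}+q(u_t)$. Note that $\Omega x_{t-1}=L_*'\Omega_*^{-1}v_{t-1}$. By (7), the average conditional variance of $s_t$ tends to $\sigma^2+\|\kappa\|^2$, and its average conditional covariance with $\varepsilon_t$ tends to $\kappa$. Assumption 1 gives Lyapunov's condition.

The martingale functional central limit theorem and the convergence of stochastic integrals (Kurtz and Protter, 1991) now yield, jointly,

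$$T^{-1/2}w_{\lfloor T\cdot\rfloor}\Rightarrow X,\qquad T^{-1}\sum\varepsilon_tw_{t-1}'\Rightarrow\int dW\,X',\qquad T^{-1/2}\sum s_t\Rightarrow\sigma\xi+\kappa'W(1).$$

With (7) and $\sum u_t\psi_t'=O_p(1)$, this proves the first three claims. It also gives

$$\sqrt T(\hat\theta-\theta_T)=T^{-1/2}\sum u_tx_{t-1}'\Omega+o_p(1),\qquad \hat\Sigma=T^{-1}\sum u_tu_t'+O_p(1/T).$$

A Taylor expansion, uniform in $h$, shows $\sqrt T(\hat\zeta_h^\circ-\zeta_h^\circ)=T^{-1/2}\sum s_t+o_p(1)$. Since $\sum\|\hat u_t-u_t\|^2=O_p(1)$, residual moments up to order four are consistent, and so is $\hat\eta$.

Finally, $\hat w_t=\hat LRw_t+\hat LR_*v_t$, with $\hat LR\to_pI$ and $\hat LR_*=O_p(T^{-1/2})$. By (7), the sums $\sum\Delta v_tw_{t-1}'$, $\sum\Delta w_tv_{t-1}'$ and $\sum\Delta v_tv_{t-1}'$ are $O_p(T)$. So replacing $\hat w$ by $w$ changes $\hat Y$ by $o_p(1)$. ∎

The next lemma shows that $\mathcal G_r$ can have appreciable probability only where Lemma 4 applies.

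**Lemma 5.** *Fix $N$. Let $(\theta_T,Q_T)\in\Theta\times\mathcal Q_N$ be any sequence with $\liminf\mathbb P(\mathcal G_r)>0$. Then $\operatorname{dist}(\theta_T,\Theta_N^{(r)})\to0$, and $c_T$ is bounded.*

*Proof.* On $\mathcal G_r$ we have $V\succeq(T/N')I$ and $k_T=O(\log^3T)$. By Lemma 3, $\hat\theta-\theta_T$ and $\hat\Sigma-\Sigma_T$ tend to zero in probability on $\mathcal G_r$. As $\theta_T$ is nonrandom, the first claim follows.

For the second, pass to a subsequence along which $(\theta_T,\Sigma_T)$ converges. Write $\lesssim$ for bounds that hold on $\mathcal G_r$ up to a factor $O_p(1)$. All bounds below are invariant to rotations of $\hat L$, so we may use a smooth local version.

Whatever $c_T$ is, $v_t$ is stable and $\sum\|v_t\|^2=O_p(T)$. Let $\hat S$ and $\hat H$ be the first two components of $\hat Y$. On $\mathcal G_r$, the matrices $\hat S$, $\hat H$ and $\hat H^{-1}$ are bounded, and $\hat w_t=(I+o_p(1))w_t+o_p(1)v_t$. Hence $T^{-2}\sum w_{t-1}w_{t-1}'$ and its inverse have norm $\lesssim1$.

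For vectors $\alpha,\beta$ put $d^2=\sum(\alpha'w_{t-1}+\beta'v_{t-1})^2$. The lower bound on $V$ gives $\sqrt T\|\beta\|\lesssim d$. The triangle inequality then gives $T\|\alpha\|\lesssim d+\sqrt T\|\beta\|\lesssim d$. Thus $\|\mathbf V\|\lesssim1$ and $\|\mathbf V^{-1}\|\lesssim1$.

Since $\psi_t$ is predictable, stopping gives

$$\mathbb P\Big(\Big\|\sum u_t\psi_t'\Big\|>x,\ \operatorname{tr}\mathbf V\le y\Big)\le y\operatorname{tr}\Sigma_T/x^2.$$

Therefore $\|\sum u_t\psi_t'\|\lesssim1$, and the least squares formula gives $\|(\hat\theta-\theta_T)R\|\lesssim1/T$.

The normal equations say $\sum x_tx_{t-1}'=\hat FV$, so $\hat S=T(\hat J-I)\hat H$. Hence $\|\hat J-I\|\lesssim1/T$. From $\hat L\hat F=\hat J\hat L$ and $FR=RJ$ we obtain

$$\hat LR(J-I)=(\hat J-I)\hat LR-\hat LE(\hat\theta-\theta_T)R.\tag{8}$$

Thus $T\|J-I\|\lesssim1$. This quantity is nonrandom and $\mathcal G_r$ has nonvanishing probability, so it is bounded. ∎

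### B.3 Proof of Theorem 1

In Steps 1 and 2 the accuracy $N$ is fixed.

*Step 1: coverage.* We show that, along any sequence in $\Theta\times\mathcal Q_N$ and any $h_T$,

$$\limsup\mathbb P\Big(\zeta_h\notin\bigcap_rC_r\Big)\le\gamma+2/N.\tag{9}$$

Pass to a subsequence on which each $\mathbb P(\mathcal G_r)$ converges. The compact sets $\Theta_N^{(r)}$ are disjoint, so by Lemma 5 at most one limit is positive. If none is, Lemma 3 gives (9). Otherwise fix that $r$. By Lemma 5, the hypotheses of Lemma 4 hold along a further subsequence, and $c_T\in\mathcal C$.

The random $\hat L$ is distributed as a smooth local version multiplied by an independent Haar matrix $O$. We condition on $O$, which gives another smooth version, and integrate over $O$ at the end by Fatou's lemma. If $\|c\|>M$, then $\limsup\mathbb P(\mathcal G_r)\le P_c(Y\in\mathcal K)\le\gamma$, and (9) follows. So assume $\|c\|\le M$.

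The rounding probabilities are continuous in $\hat\eta$. At a cost $o(1)$ in total variation, we may therefore replace $\tilde\eta$ by an independent rounding of $\eta$, and we condition on its value.

By Skorokhod's representation, we may take the last convergence in Lemma 4 to be almost sure, with $X\sim P_c$. The cells have null boundaries. So, with probability tending to one, $\hat Y$ and $Y$ lie in the same cell or both lie outside $\mathcal K$.

By (4) and $T^{-1/2}\le\rho$, the difference $\zeta_h-\hat\zeta_h^\circ$ equals $\tau_{c_T}(\eta_T)+o_p(\rho)$, where $\tau_{c_T}$ is evaluated at $(X,\xi)$. We make two substitutions.

- Replace $\eta_T$ by $\tilde\eta$. Since $P_{c_T}\to P_c$ in total variation, step 4 of Algorithm A.1 shows that the change is at most $\rho/N$, except with probability $1/N+o(1)$.
- Replace $X$ by $X^*$. By step 3 of that algorithm, the change is at most $\rho/N$ on $\{Y\in\mathcal K\}$.

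Call the resulting variable $\tau^*$. Both changes are absorbed by the widening $3\rho/N$.

On $\{Y\in\mathcal K\}$, the path $X^*$ is independent of $\xi$ and has $P_0$-density $E_0[\ell_c\mid\text{cell}]1_{\mathcal K}$. This density is at most $\ell_c+1/N$. Hence

$$\mathbb P\big(Y\in\mathcal K,\ \tau^*\notin D_{\tilde\eta}(X^*)\big)\le P_{c_T}\big(\tau_{c_T}(\tilde\eta)\notin D_{\tilde\eta}\big)+1/N+o(1)\le\gamma+1/N+o(1).$$

Together with Lemma 3, this proves (9).

*Step 2: length.* Take sequences $\theta_T\in\Theta_N^{(r)}$, $Q_T\in\mathcal Q_N$ and $h_T$. Pass to a subsequence along which $\theta_T$, $\Sigma_T$ and $\eta_T$ converge. Fix $c$ in the support of $\pi$, and let the data be generated by $\theta_T[c]$.

Given $O$, Lemma 4 applies with local parameter $\bar c=OcO'$, and step 2 of Algorithm A.2 succeeds with probability tending to one. As in Step 1, $\tilde\eta$ may be taken to be an independent rounding, whose law does not depend on $c$. Given $O$ and $\tilde\eta$, the density bound of Step 1 yields

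$$\mathbb E\min\{|C_r|,\sqrt N\rho\}\le E_{\bar c}|D_{\tilde\eta}|+6\rho/N+\sqrt N\rho\,\{1/N+P_{\bar c}(Y\notin\mathcal K)+o(1)\}.$$

The $o(1)$ term is bounded, and $\bar c$ has law $\pi$ when $c$ does. Integrate over $c$, $\tilde\eta$ and $O$, and use steps 2, 4 and 5 of Algorithm A.1:

$$\mathcal L_{\sqrt N}(C_r;\theta_T,Q_T)\le\Lambda(\eta_T)+10\rho/\sqrt N+o(\rho).\tag{10}$$

*Step 3: choice of $N_T$.* The sequences above were arbitrary. So for each $N$, and all $T$ beyond some $T_N$, the bounds (9) and (10) hold uniformly, with additional errors $1/N$ and $\rho/N$ respectively. Let $N_T\to\infty$ so slowly that $T_{N_T}\le T$. The sets $\mathcal Q_N$ and $\Theta_N^{(r)}$ increase with $N$. This proves (i), since $C^W\supset C_{\hat r}$. It also proves (ii) with $C_r$ in place of $C^W$.

*Step 4: the weights.* Consider again $\theta_T[c]$ as in Step 2. All inputs lie in $B$, so on $\{\hat r=r\}$

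$$|C^W|\le|C_r|+2|B|(1-\omega_r)/\omega_r.$$

By bounded convergence, it suffices to show that $1-\omega_r=O_p(T^{-\nu_2})$ and $|B|=O_p(k_T^{m+1}\rho)$, where $k_T=O_p(\log^3T)$.

The trace statistic is a likelihood ratio statistic (Johansen, 1995):

$$\mathcal J_j=T\min_{\tilde\theta}\log\det\big\{I+T^{-1}\hat\Sigma^{-1}(\hat\theta-\tilde\theta)V(\hat\theta-\tilde\theta)'\big\}.$$

The minimum is over the closed set where $\operatorname{rank}(I-\sum_i\tilde A_i)\le j$. Taking $\tilde\theta=\theta_T=\theta_T[c]+O(1/T)$, and using Lemma 4 and $V=O_p(T^2)$, gives $\mathcal J_r=O_p(1)$. For $j=r-1$, the set has positive distance from $\Theta_N^{(r)}$. Since $TV^{-1}=O_p(1)$, we get $T/\mathcal J_{r-1}=O_p(1)$. Hence $1-\omega_r=1-G_r+G_{r-1}=O_p(T^{-\nu_2})$.

Next, $\mathbf V^{-1}=O_p(1)$. So every $(\tilde\theta,\tilde\Sigma)\in\mathcal E$ lies within $O_p(k_T/\sqrt T)$ of the true parameter, and $(\tilde\theta-\theta_T[c])R=O_p(k_T/T)$, uniformly over $\mathcal E$. Identity (8), with $\tilde\theta$ in place of $\hat\theta$, shows that the local parameter of $\tilde\theta$ is $O_p(k_T)$. That parameter lies in $\mathcal C$, so (4) and Lemma 1 give the bound on $|B|$. ∎

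### B.4 Proof of Theorem 2

Take $M$ from Lemma 2(ii), large enough that $\pi$ is supported on $\|c\|\le M$. It suffices to argue along subsequences on which $\nabla$, $\Xi$ and $\sigma$, evaluated at $(\theta_0,\Sigma_0)$, converge. We use the same letters for the limits. By Lemma 2(iii), this changes $\Lambda_0$ by $o(\rho)$.

*Step 1: a least favourable family.* For Gaussian errors, $\kappa=0$ and

$$\sigma^2=\operatorname{tr}(\nabla'\Sigma_0\nabla\Omega)+2\operatorname{tr}(\Xi\Sigma_0\Xi\Sigma_0).$$

If $\sigma>0$, put $\dot\theta=\Sigma_0\nabla\Omega/\sigma$ and $\dot\Sigma=2\Sigma_0\Xi\Sigma_0/\sigma$. If $\sigma=0$, then $\Xi=0$, and we put $\dot\theta=0$ and $\dot\Sigma=\sqrt{2/K}\,\Sigma_0$.

In both cases the direction $(\dot\theta,\dot\Sigma)$ has unit Fisher information, and the derivative of $\zeta_h^\circ$ along it tends to $\sigma$. The direction is bounded independently of the subsequence, because $\dot\theta x_t$ depends only on $v_t$ and $\Omega_*\succ0$.

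Let $\theta_\mu=\theta_0+\mu\dot\theta/\sqrt T$ and $\Sigma_\mu=\Sigma_0+\mu\dot\Sigma/\sqrt T$. Since $\dot\theta R=0$, the unit eigenvectors are preserved, and $\theta_\mu\in\Theta^{(r)}$ for large $T$. Consider the Gaussian models $(\theta_\mu[c],\Sigma_\mu)$ with $|\mu|\le A:=\max(2M,M/\epsilon)$, $c\in\mathcal C$ and $\|c\|\le M$. By (4) and Lemma 1, their responses satisfy, uniformly,

$$\zeta_h-\zeta_h(\theta_0,\Sigma_0)=\sigma\mu/\sqrt T+f'(e^{\lambda c}-I)g+o(\rho).\tag{11}$$

Under $(\theta_0,\Sigma_0)$ we have

$$(\theta_\mu[c]-\theta_0)x_{t-1}=\mu T^{-1/2}\dot\theta x_{t-1}+T^{-1}\Sigma_0E'L'c\,w_{t-1}+O(T^{-3/2})x_{t-1}.$$

The sum of squares of the last term is $O_p(1/T)$, and the cross product of the first two is negligible by (7). So the log-likelihood ratio is, uniformly,

$$\mu Z_T-\mu^2/2+\operatorname{tr}(c'S_T)-\tfrac12\operatorname{tr}(cH_Tc')+o_p(1).$$

Here $S_T=T^{-1}\sum\varepsilon_tw_{t-1}'$, $H_T=T^{-2}\sum w_{t-1}w_{t-1}'$, and $Z_T$ is the normalized score in the direction $(\dot\theta,\dot\Sigma)$. This score has the form $T^{-1/2}\sum s_t$ treated in Lemma 4. Thus $(Z_T,S_T,H_T)\Rightarrow(Z,S,H)$, with $Z$ standard normal and independent of $X\sim P_0$.

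*Step 2: passage to the limit experiment.* Couple the sample and its auxiliary randomness with $(Z,X)$ so that this convergence holds in probability. The likelihood ratios have mean one. By Scheffé's lemma, applied along convergent sequences of $(\mu,c)$, their $L^1$ distance from $e^{\mu Z-\mu^2/2}\ell_c$ tends to zero uniformly.

Let $\tilde C(Z,X)$ be drawn from the conditional law of $C-\zeta_h(\theta_0,\Sigma_0)$ given $(Z,X)$ in this coupling. When $Z\sim\mathcal N(\mu,1)$ and $X\sim P_c$, its law is within $o(1)$ in total variation of the law of $C-\zeta_h(\theta_0,\Sigma_0)$ under $(\theta_\mu[c],\Sigma_\mu)$.

Widen $\tilde C$ by $\epsilon\rho$ on each side. By (2) and (11), it then covers $\sigma\mu/\sqrt T+f'(e^{\lambda c}-I)g$ with probability at least $1-\gamma-o(1)$, uniformly.

*Step 3: averaging.* We use the Hunt–Stein argument. Let $\mu$ be uniform on $[-A,A]$ and write $Z=\mu+\xi$. The covering event is

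$$\tau_c\in\tilde C(Z,X)-\sigma Z/\sqrt T.$$

The law of $(Z,\xi)$ is within $1/A$ in total variation of that of $(U,\xi)$, where $U$ is uniform on $[-A,A]$ and independent of $\xi$. So for large $T$, the rule $D=\tilde C(U,X)-\sigma U/\sqrt T$ meets the hypothesis of Lemma 2(ii). Therefore

$$\Lambda_0-\epsilon\rho-o(\rho)\le E_\pi\min\{|D|,M\rho\}\le\sup_{|\mu|\le A}\mathcal L_M(C;\theta_\mu,\mathcal N(0,\Sigma_\mu))+2\epsilon\rho+M\rho/A+o(\rho).$$

Take $n\ge M$ large enough that the neighbourhood in the theorem contains all $(\theta_\mu,\Sigma_\mu)$, and rename $4\epsilon$ as $\epsilon$. ∎

### B.5 Proof of Theorem 3

We first find $c_1\in\mathcal C$ and $\delta>0$ such that

$$f'c_1g\ne0,\qquad |f'(e^{\lambda c_1}-I)g|\ge\delta\varphi\quad\text{for all }\lambda\ge0.\tag{12}$$

For $m=1$ take $c_1=-1$. For $m\ge2$, extend $g_1=g$ to a basis with $f'g_k>0$ for $k\ge2$. Set $c_1g_k=g_{k+1}$ for $k<m$, and $c_1g_m=0$. Then $c_1$ is nilpotent, and

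$$f'(e^{\lambda c_1}-I)g=\sum_{k=1}^{m-1}\lambda^kf'g_{k+1}/k!$$

has positive coefficients, which gives (12). Write $s=\sigma/\sqrt T$, and let $I_\lambda$ be the range of $f'(e^{\lambda tc_1}-I)g$ over $t\in[0,1]$. It is an interval of length at least $\delta\varphi$.

*(i)* Let $D$ be valid. The densities $\ell_{tc_1}$, $t\in[0,1]$, form a compact subset of $L^1(P_0)$, so they are uniformly integrable. Hence there is a $\delta'>0$ such that $P_0(x-s\xi\in D)\ge\delta'$ for all $x\in I_\lambda$. Integrating over $x$, as in Pratt (1961), gives $E_0|D|\ge\delta\delta'\varphi$.

For any interval $\Delta$, with $\Phi(\Delta)$ its standard normal probability,

$$\Phi'(z)(|\Delta|-2z)-\{\Phi(\Delta)-(1-\gamma)\}=\int_{\Delta\triangle[-z,z]}|\Phi'(x)-\Phi'(z)|\,dx.\tag{13}$$

Take $\Delta=D/s$ and expectations under $P_0$. Validity at $c=0$ gives $E_0|D|\ge\Lambda^\circ$. With Lemma 2(i), we conclude that $\Lambda\asymp\rho$.

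If $h=o(\sqrt T)$, then $\varphi=o(s)$. The rule $[-zs-\epsilon\rho,\ zs+\epsilon\rho]$ eventually meets the hypothesis of Lemma 2(ii). So $\Lambda\le\Lambda^\circ+3\epsilon\rho$, and $\Lambda/\Lambda^\circ\to1$.

Conversely, suppose $\Lambda/\Lambda^\circ\to1$, but $\lambda/s\to t_0\in(0,\infty]$ along a subsequence. Since $\Lambda\asymp\rho$, the limit $t_0$ is finite. For nearly optimal valid rules, (13) forces the endpoints of $D/s$ to converge to $\pm z$ in $P_0$-probability, and hence in $P_{c_1}$-probability. Their coverage at $c_1$ then tends to

$$P(|\xi-t_0f'c_1g|\le z)<1-\gamma,$$

a contradiction.

*(ii)* Here $\rho\to1$. Each $x$ strictly between $0$ and $-fg$ equals $f(e^{\lambda c}-1)g$ for some $c=O(1/\lambda)$ in $\mathcal C$. Since $P_c\to P_0$ in total variation, valid rules satisfy $P_0(x-s\xi\in D)\ge1-\gamma-o(1)$. Integrating over $x$ gives $\liminf\Lambda\ge(1-\gamma)|fg|$.

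For the reverse bound, report the segment between $0$ and $-fg$, widened by $\epsilon$, with probability $1-\gamma$. Report a point otherwise. Then apply Lemma 2(ii) and let $\epsilon\to0$.

*(iii)* Here $\varphi/\rho\to1$. By (11) and (12), the responses of the models $\theta[tc_1]$, $t\in[0,1]$, fill an interval $I_T$ of length at least $(\delta-o(1))\rho$. The average of $\mathbb P_\theta(x\in C)$ over $x\in I_T$ is at most $\mathbb E_\theta\min\{|C|/|I_T|,1\}$, which tends to zero. So there are $t_T$ with

$$\mathbb P_\theta\big(\zeta_h(\theta[t_Tc_1])\in C\big)\to0.$$

The $L^1$ convergence of likelihood ratios in Section B.4 implies contiguity. Hence coverage under $\theta[t_Tc_1]$ also tends to zero.

It remains to pass to stationary models. The set $\Theta^{(K)}$ is dense in $\Theta$, as one sees by replacing $A_j$ with $t^jA_j$ and letting $t\uparrow1$. For fixed $T$ and $h$, the Gaussian law of the sample is continuous in $\theta$ in total variation. Since $C$ is closed, coverage is upper semicontinuous in $\theta$. Its infimum over $\Theta^{(K)}$ therefore equals its infimum over $\Theta$. ∎
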